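\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Audenaert's refinement of McCarthy's inequality via interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audenaert conjectured a sharp comparison between
$\Tr(A+B)^p-\Tr A^p-\Tr B^p$ and $\Tr(A^{1/2}BA^{1/2})^{p/2}$
for positive definite matrices and real $p$. The conjecture was recently
settled by Zhang and by Li and Zhou, with different tools in different
ranges of $p$. We give one short proof for all real $p$, based on Weyl's
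monotonicity theorem, Cauchy's interlacing theorem and Taylor's formula.
It applies to every function with nonnegative third derivative and also
determines the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

The positive semidefinite and the positive definite complex $n\times n$
matrices form the sets $\mathbb P_n$ and $\mathbb P_n^+$. The eigenvalues
of a Hermitian matrix $H$ are listed as
$\lambda_1(H)\ge\lambda_2(H)\ge\cdots$, and inequalities between Hermitian
matrices refer to the Loewner order. We put $x_+=\max\{x,0\}$ and define
$H_+$ by functional calculus.

McCarthy \cite{McC67} showed that $A\mapsto\Tr A^p$ is superadditive on
$\mathbb P_n$ for $p\ge1$ and subadditive for $0<p\le1$. In 2012, Audenaert
\cite{Aud12} proposed a sharp estimate for the failure of additivity; the
problem also appears in \cite[Section~3]{AK17}. We state the result in the
form proved by Zhang \cite[Theorem~1.2]{Zha26}.

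\begin{thm}\label{thm:main}
Let $A,B\in\mathbb P_n^+$. If $p\in[0,1]\cup[2,\infty)$, then
\begin{equation}\label{eq:main}
\Tr(A+B)^p\ge\Tr A^p+\Tr B^p+(2^p-2)\Tr(A^{1/2}BA^{1/2})^{p/2}.
\end{equation}
If $p\in(-\infty,0]\cup[1,2]$, the opposite inequality holds. The two sides
agree when $p\in\{0,1,2\}$ and when $A=B$. Each of the coefficients
$1,1,2^p-2$ is optimal when the other two are fixed: raising it destroys the
lower bound, and lowering it destroys the upper bound.
\end{thm}

The earlier proofs divide the exponents into ranges. Audenaert
\cite[Corollary~3]{Aud12} obtained $p\le-2$ and $0<p\le3$ from the
Golden--Thompson and Araki--Lieb--Thirring inequalities. Zhang \cite{Zha26}
deduces the case $p>0$ from Hein\"avaara's theorem on tracial joint spectral
measures \cite{Hei25}, and the case $p<0$ from a log-majorization for the
matrix geometric mean. Li and Zhou \cite{LZ26} also use log-majorization
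for $p<0$. They rely on Audenaert's result for $0<p\le3$, and treat $p>3$
by estimating the Hessian of $H\mapsto\Tr|H|^3$. A trace inequality of
Kumar and Meka \cite{KM26} for functions with convex second derivative
offers another route to the range $p\ge3$.

No such division is necessary. The direction of the inequality is the sign
of $p(p-1)(p-2)$, that is, of the third derivative of $x^p$. This sign is
the only property of the power function that we shall need.

\begin{thm}\label{thm:general}
Let $A,B\in\mathbb P_n^+$ and $C=(A^{1/2}BA^{1/2})^{1/2}$. If a real
function $f\in C^3(0,\infty)$ satisfies $f'''\ge0$, then
\begin{equation}\label{eq:general}
\Tr f(A+B)-\Tr f(A)-\Tr f(B)\ge\Tr f(2C)-2\Tr f(C).
\end{equation}
If $f'''>0$ everywhere, equality holds if and only if $A=B$.
\end{thm}

In particular, the equality cases listed in Theorem~\ref{thm:main} are the
only ones. For $p<0$ this was shown in \cite[Proposition~6.1]{LZ26}.

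Taylor's formula reduces Theorem~\ref{thm:general} to the functions
$(x-t)_+^2$. For these we prove a block matrix inequality by induction on
the size of one block. If the off-diagonal block has norm at least $t$, we
delete a row and a column. Otherwise we first lower $t$ and the spectrum
together until this condition holds.

\begin{rem}
The induction just described, and Theorem~\ref{thm:general} in this
generality, appear to be new. The surrounding ideas are not. The scalar
case of \eqref{eq:general} for Bernstein functions and related classes,
with equality for quadratic polynomials, is \cite[Theorem~3]{Aud12}. The
passage from $A,B$ to a block matrix is used in
\cite{Aud06,Aud12,LZ26,Zha26}. Reduction to truncated powers is classical.
It is applied to traces in \cite{Hei25}, and with truncated cubes in
\cite{KM26,LZ26}. The proof in \cite{KM26} also deforms matrices by
truncating their spectra.
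\end{rem}

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:block} contains the block matrix inequality. Both theorems
are derived from it in Section~\ref{sec:proofs}.

\section{A block matrix inequality for truncated squares}\label{sec:block}

\subsection{Two eigenvalue inequalities}

We quote only the following two consequences of the minimax principle.

\begin{lem}[{\cite[Corollaries~III.2.3 and~III.1.5]{Bha97}}]\label{lem:tools}
Let $H$ and $K$ be Hermitian $N\times N$ matrices.
\begin{enumerate}
\item[(i)] \textup{(Weyl)} If $H\le K$, then $\lambda_j(H)\le\lambda_j(K)$
for all $j$.
\item[(ii)] \textup{(Cauchy)} If $H'$ is obtained by deleting the first row
and column of $H$, then
$\lambda_j(H)\ge\lambda_j(H')\ge\lambda_{j+1}(H)$ for $1\le j<N$.
\end{enumerate}
\end{lem}

Let $H\ge0$, and let $g$ be nonnegative and nonincreasing on $[0,\infty)$.
Apply $g$ to the inequalities in (ii) and sum over $j$. This places
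$\Tr g(H)-\Tr g(H')$ between $g(\lambda_1(H))$ and $g(\lambda_N(H))$, so
\begin{equation}\label{eq:delete}
0\le\Tr g(H)-\Tr g(H')\le g(0).
\end{equation}
Here and below, an empty matrix has trace zero.

\subsection{The induction}

Consider a positive semidefinite matrix and its off-diagonal part,
\[
M=\begin{pmatrix}X&Y\\Y^*&Z\end{pmatrix}\ge0,
\qquad
O=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},
\]
where $X$ is $m\times m$ and $Z$ is $n\times n$. Let
$s_1\ge\dots\ge s_m\ge0$ be the eigenvalues of $(YY^*)^{1/2}$. By the
singular value decomposition, $s_j=\lambda_j(O)$ for $1\le j\le m$. For a
real function $f$ on $[0,\infty)$, define
\begin{equation}\label{eq:Lambda}
\Lambda(f;M)=\Tr f(M)-\Tr f(X)-\Tr f(Z)
-\sum_{j=1}^m\bigl[f(2s_j)-2f(s_j)+f(0)\bigr].
\end{equation}
This expression is linear in $f$. It vanishes for $f(x)=1$ and $f(x)=x$.
It also vanishes for $f(x)=x^2$, because
$\Tr M^2=\Tr X^2+\Tr Z^2+2\sum_js_j^2$. Hence
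\begin{equation}\label{eq:quadratic}
\Lambda(q;M)=0\qquad\text{for every polynomial $q$ of degree at most two.}
\end{equation}

\begin{prop}\label{prop:key}
Let $f_t(x)=(x-t)_+^2$. Then $\Lambda(f_t;M)\ge0$ for every $t\ge0$ and
every block matrix $M\ge0$ as above.
\end{prop}

\begin{proof}
We fix $n$ and use induction on $m$, for all $M$ and $t$ simultaneously.
If $m=0$, then $M=Z$ and $\Lambda(f_t;M)=0$. Let $m\ge1$.

\emph{Step 1: the case $s_1\ge t$.}
Conjugating $M$ by $U\oplus I_n$, with $U$ unitary, does not change
$\Lambda$. We may therefore assume that $YY^*=\diag(s_1^2,\dots,s_m^2)$.
Delete the first row and column of $M$. The resulting matrix $M'\ge0$ has
blocks $X',Y',Z$, and $Y'(Y')^*=\diag(s_2^2,\dots,s_m^2)$.

Put $g(x)=(t-x)_+^2$. Since $f_t(x)+g(x)=(x-t)^2$, \eqref{eq:quadratic}
gives $\Lambda(f_t;\cdot)=-\Lambda(g;\cdot)$. Since $s_1\ge t$, we have
$g(s_1)=g(2s_1)=0$. Consequently
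\[
\Lambda(f_t;M)-\Lambda(f_t;M')
=\bigl[\Tr g(X)-\Tr g(X')\bigr]+\bigl[g(0)-\Tr g(M)+\Tr g(M')\bigr].
\]
Both brackets are nonnegative by \eqref{eq:delete}, and
$\Lambda(f_t;M')\ge0$ by the induction hypothesis.

\emph{Step 2: the case $s_1<t$.}
For $0\le\delta\le t$, set
\[
\widetilde M=(M-\delta I)_+,\qquad u=t-\delta,
\]
and let $\widetilde X,\widetilde Z,\widetilde O,\tilde s_j$ be the
corresponding data of $\widetilde M$. The number $\tilde s_1-u$ depends
continuously on $\delta$. It is negative at $\delta=0$ and nonnegative at
$\delta=t$, so we can fix $\delta$ with $\tilde s_1=u$. By Step~1,
$\Lambda(f_u;\widetilde M)\ge0$.

We compare this with $\Lambda(f_t;M)$. Since $\delta,u\ge0$ and $M\ge0$,
functional calculus gives
\begin{equation}\label{eq:shift}
(\widetilde M-uI)_+=(M-tI)_+,
\qquad
M-\delta I\le\widetilde M\le M.
\end{equation}
Taking diagonal blocks, we get $\widetilde X\ge X-\delta I$ and
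$\widetilde Z\ge Z-\delta I$. With $J=I_m\oplus(-I_n)$, we also get
\[
2\widetilde O=\widetilde M-J\widetilde MJ\ge M-\delta I-JMJ=2O-\delta I,
\]
so $2\tilde s_j\ge2s_j-\delta$ by Lemma~\ref{lem:tools}(i). In other words,
\begin{equation}\label{eq:compare}
X-tI\le\widetilde X-uI,\qquad
Z-tI\le\widetilde Z-uI,\qquad
2s_j-t\le2\tilde s_j-u.
\end{equation}
Because $0\le s_j\le t$ and $0\le\tilde s_j\le u$, the terms $f_t(s_j)$,
$f_t(0)$, $f_u(\tilde s_j)$ and $f_u(0)$ in \eqref{eq:Lambda} all vanish.
Thus \eqref{eq:shift}, \eqref{eq:compare} and Lemma~\ref{lem:tools}(i)
give, term by term,
\begin{align*}
\Lambda(f_t;M)
&=\Tr(M-tI)_+^2-\Tr(X-tI)_+^2-\Tr(Z-tI)_+^2-\sum_{j=1}^m(2s_j-t)_+^2\\
&\ge\Tr(\widetilde M-uI)_+^2-\Tr(\widetilde X-uI)_+^2
-\Tr(\widetilde Z-uI)_+^2-\sum_{j=1}^m(2\tilde s_j-u)_+^2\\
&=\Lambda(f_u;\widetilde M)\ge0.\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}
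\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $L(f)$ for the left side of \eqref{eq:general} minus the right side,
and take
\[
W=\begin{pmatrix}A^{1/2}\\B^{1/2}\end{pmatrix},
\qquad
M=WW^*=\begin{pmatrix}A&A^{1/2}B^{1/2}\\B^{1/2}A^{1/2}&B\end{pmatrix}.
\]
The eigenvalues of $M$ are those of $W^*W=A+B$ together with $n$ zeros.
Also $YY^*=C^2$, so $s_1,\dots,s_n$ are the eigenvalues of $C$. The values
at $0$ in \eqref{eq:Lambda} therefore cancel, and $\Lambda(\cdot\,;M)=L$.
By \eqref{eq:quadratic} and Proposition~\ref{prop:key}, $L$ vanishes on
polynomials of degree at most two, and $L(f_t)\ge0$ for all $t\ge0$.

Choose $[a,b]\subset(0,\infty)$ containing the spectra of $A$, $B$, $A+B$,
$C$ and $2C$. If $q$ is the second-order Taylor polynomial of $f$ at $a$,
then
\begin{equation}\label{eq:taylor}
f(x)=q(x)+\frac12\int_a^bf'''(t)f_t(x)\,dt,\qquad a\le x\le b.
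\end{equation}
Since $L$ is a finite linear combination of evaluations at points of
$[a,b]$, we obtain
\begin{equation}\label{eq:kernel}
L(f)=\frac12\int_a^bf'''(t)L(f_t)\,dt\ge0.
\end{equation}

It remains to discuss equality. If $A=B$, then $C=A$ and $L=0$. If $A\ne B$,
the eigenvalues $\mu_j$ of $A^{-1/2}BA^{-1/2}$ are not all equal to $1$, and
\[
L(\log)=\log\frac{\det(A+B)}{2^n\sqrt{\det A\det B}}
=\sum_{j=1}^n\log\frac{1+\mu_j}{2\sqrt{\mu_j}}>0.
\]
By \eqref{eq:kernel} with $f=\log$, the continuous nonnegative function
$t\mapsto L(f_t)$ is then not identically zero on $[a,b]$. Hence $L(f)>0$
whenever $f'''>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f(x)=x^p$, inequality \eqref{eq:general} is exactly \eqref{eq:main},
and
\[
f'''(x)=p(p-1)(p-2)x^{p-3}.
\]
Theorem~\ref{thm:general} applies to $f$ when $p\in[0,1]\cup[2,\infty)$,
and to $-f$ when $p\in(-\infty,0]\cup[1,2]$. For $p\in\{0,1,2\}$ it applies
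to both, which gives equality. If $A=B$, both sides of \eqref{eq:main} equal
$2^p\Tr A^p$, and each of the three traces on the right is positive. For
such a pair, raising any one coefficient violates the lower bound, and
lowering any one coefficient violates the upper bound.
\end{proof}

\begin{rem}
Proposition~\ref{prop:key} also recovers the norm compression form of the
inequality. Let $M\ge0$ be any block matrix as in Section~\ref{sec:block},
and let $p>0$. Apply $\Lambda(\cdot\,;M)$ to \eqref{eq:taylor} with $a=0$,
$b$ large and $f(x)=(x+\varepsilon)^p$. Letting $\varepsilon\downarrow0$
gives
\[
\Tr M^p\ge\Tr X^p+\Tr Z^p+(2^p-2)\Tr(YY^*)^{p/2}
\]
for $0<p\le1$ and for $p\ge2$, and the opposite inequality for $1\le p\le2$.
This result is due to Audenaert \cite{Aud06,Aud12} for $p\le3$. For $p>3$,
see \cite[Theorem~5.3]{LZ26} and \cite[Proposition~3.4]{Zha26}.
\end{rem}

\end{document}
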